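\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\rem}{\medskip\noindent{\sc Remark. }}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Complete ideals which are not multiplier ideals]{Complete ideals which are not multiplier ideals, in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

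Multiplier ideals were defined for arbitrary regular rings by Lipman \cite{Lip}, under the name of adjoint ideals. They are complete, that is, integrally closed. Lipman and Watanabe \cite{LW} proved the converse for two-dimensional regular local rings of any characteristic with algebraically closed residue field, and Favre and Jonsson \cite{FJ} proved it over $\mathbb C$. This raised the question whether every complete ideal of a regular local ring is a multiplier ideal. Over $\mathbb C$, Lazarsfeld and Lee \cite{LL} answered it negatively in dimension at least three, by deducing restrictions on syzygies from the Kawamata--Viehweg vanishing theorem. As far as we know, the question has remained open in positive and mixed characteristic. In characteristic $p$ that vanishing theorem fails, and the analogous question for test ideals has the opposite answer: every ideal of an $F$-finite regular local ring is a test ideal \cite{MY}.

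In this article we show that every regular local ring of dimension at least three contains a radical ideal which is not a multiplier ideal (Theorem \ref{main}). There is no assumption on the characteristic or on the residue field, and no vanishing theorem is used.

The article is arranged as follows. The first section recalls the definition of multiplier ideals in the absence of resolution of singularities.

\medskip

The second section treats dimension two. We introduce a variant, for ideals with real exponents, of the $\delta$-invariant of a plane curve. We bound it from above in terms of the multiplier ideal, and from below by $(\sqrt5-1)/2$ when the multiplier ideal is not trivial. What matters is that this constant exceeds $1/2$.

\medskip

In the third section we compare a regular local ring with its generic hyperplane section. The restriction theorem for multiplier ideals is not available. We replace it by the semicontinuity of our invariant, which is modelled on that of the classical $\delta$-invariant \cite{Tei}.

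\medskip

The fourth section treats dimension $d\ge3$. Suppose that a multiplier ideal contains two elements of order at most $a$ whose initial forms are coprime. We prove (Theorem \ref{ineq}) that the codimension two part of the non-klt locus has multiplicity less than
\[
\frac{1+\sqrt5}{4}\,(a+d-1)(a+d).
\]
For large $a$ this is smaller than the B\'ezout number $a^2$, and the main theorem follows. We end with an example in characteristic two where the restriction theorem fails.

\medskip

Our examples are reduced complete intersections of height two. Complete intersections also supply the examples of \cite{LL}. That paper moreover obtains examples primary to the maximal ideal, and we do not prove this refinement outside characteristic zero.

\section{Preliminaries and notation}

All rings are noetherian. We write $\ell$ for length, $e$ for the multiplicity of a local ring, and $x_+=\max(x,0)$. We put
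\[
\theta=\frac{\sqrt5-1}{2},\qquad\text{so that}\qquad \theta(1+\theta)=1 .
\]

Let $R$ be a regular domain with fraction field $K$. A \emph{prime divisor} of $R$ is a surjective valuation $v:K^\times\to\mathbb Z$, nonnegative on $R$, whose centre $\fp$ satisfies
$\trdeg(\kappa(v)/\kappa(\fp))=\hgt\fp-1$.
For any nontrivial valuation with centre $\fp$, the inequality $\le$ holds. The valuation ring $R_v$ of a prime divisor is obtained from $R_\fp$ by finitely many local quadratic transformations. For these two facts see \cite{Abh}.

Let $R\subset B\subset K$, with $B$ regular and essentially of finite type over $R$. The Jacobian ideal $\Jac(B/R)$ is the zeroth Fitting ideal of $\Omega_{B/R}$. It is invertible and multiplicative in towers \cite{LS,Lip}. If $(R,\fm)$ is local of dimension $d$ and $x\in\fm\setminus\fm^2$, then $\Jac(R[\fm/x]/R)=(x^{d-1})$. The \emph{log discrepancy} of a prime divisor is
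\[
A(v)=A_R(v)=1+v(\Jac(R_v/R)).
\]
By the dimension formula, the prime divisors of $B$ are the prime divisors of $R$ which are nonnegative on $B$. For these we have
\begin{equation}\label{tower}
A_R(v)=A_B(v)+v(\Jac(B/R)).
\end{equation}

Throughout, $\varphi=\fa_1^{c_1}\cdots\fa_r^{c_r}$ denotes a formal product of nonzero ideals with real exponents $c_i\ge0$. Numerical invariants of ideals are extended linearly, so that $v(\varphi)=\sum c_iv(\fa_i)$. If $R\to R'$ is injective, $\varphi R'$ is obtained by extending the $\fa_i$. Following \cite{Lip,LW}, we set
\[
\cJ(\varphi)=\{h\in R:\ v(h)+A(v)>v(\varphi)\text{ for every prime divisor $v$ of $R$}\}.
\]
We say that $\varphi$ is \emph{klt at} a prime $\fp$ if $\cJ(\varphi R_\fp)=R_\fp$.

If $\varphi$ has a log resolution, $\cJ(\varphi)$ is given by the usual formula on that resolution, and its formation commutes with localization. In general we regard multiplier ideals as sheaves: $I\subset R$ is a \emph{multiplier ideal} if there is a $\varphi$ such that $IR_\fp=\cJ(\varphi R_\fp)$ for all primes $\fp$. The single equality $I=\cJ(\varphi)$ is discussed in \S\ref{locsec}. Since a regular local ring is factorial, effective boundary divisors can be included in $\varphi$.

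\section{The case of dimension two}

In this section $(S,\fm,\kappa)$ is a two-dimensional regular local ring.

\subsection{The invariant $\delta$}

We use the theory of infinitely near points as presented in \cite{Prox}. Such a point $q$ is a two-dimensional regular local ring $(S_q,\fm_q)$ obtained from $S$ by quadratic transformations, $S$ itself being allowed. Let $d_q$ be its residue degree over $\kappa$, let $v_q$ be its order valuation, and let $m_q(\fa)$ be the order of the transform in $S_q$ of a nonzero ideal $\fa\subset S$. We write $q'\to q$ if $q'$ is proximate to $q$.

Let $Y\to\Spec S$ be a finite sequence of point blow-ups. For each point $q$ which is blown up, let $E_q$ and $E_q^*$ be the strict and total transforms of its exceptional curve. The $E_q^*$ are pairwise orthogonal, $(E_q^*)^2=-d_q$, and $E_q=E_q^*-\sum_{q'\to q}E_{q'}^*$. We have
\[
Z(\fa):=\sum v_q(\fa)E_q=\sum m_q(\fa)E_q^*,\qquad
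K_Y=\sum(A(v_q)-1)E_q=\sum E_q^* .
\]
An element of $\fa$ of least value for $v_q$ gives a nonzero section of $\cO_Y(-Z(\fa))$ on $E_q$. So $-Z(\fa)\cdot E_q\ge0$, which is the proximity inequality
\begin{equation}\label{prox}
d_qm_q(\fa)\ge\sum_{q'\to q}d_{q'}m_{q'}(\fa).
\end{equation}

We need two classical results \cite{Prox}. First, every nonzero finitely supported family of nonnegative integers satisfying the proximity inequalities is the family $(m_q(\fc))_q$ of a complete $\fm$-primary ideal $\fc$. Second, for every $\fm$-primary ideal $\fc$,
\begin{equation}\label{HD}
\ell(S/\fc)\ge\sum_qd_q\,\frac{m_q(\fc)(m_q(\fc)+1)}{2},
\end{equation}
with equality if $\fc$ is complete. This is the Hoskin--Deligne formula.

\begin{defi}
For an $\fm$-primary ideal $\fc$ we put
\[
(\fc\cdot\varphi)=\sum_qd_q\,m_q(\fc)\,m_q(\varphi),\qquad
\delta(\fc,\varphi)=(\fc\cdot\varphi)-\ell(S/\fc).
\]
\end{defi}

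Choose $Y$ such that $\fc\cO_Y$ is invertible, and put $\rho_q=-Z(\fc)\cdot E_q\ge0$. Then
\begin{equation}\label{rees}
(\fc\cdot\fa)=-Z(\fc)\cdot Z(\fa)=\sum_q\rho_qv_q(\fa).
\end{equation}
The blow-ups, the orders and the intersection numbers are compatible with the base change $S\to S[T]_{\fm S[T]}$, where $T$ is a finite set of variables. Hence this base change preserves $\delta$.

\begin{lemma}\label{minimum}
For all $g\in\fc$ and $h\in\fa$ we have $\ell(S/(g,h))\ge(\fc\cdot\fa)$. If $\kappa$ is infinite, equality holds for some $g$ and $h$.
\end{lemma}

\begin{proof}
This is a form of Rees's degree formula \cite{Rees}. We may assume that $\fa\ne S$ and $h\ne0$. Write $\operatorname{div}_Y(h)=H+Z((h))$. The map $H\to\Spec S/(h)$ is finite and is an isomorphism away from the closed point. Since $Z(\fc)\cdot\operatorname{div}_Y(h)=0$, the multiplicity of $\fc$ on $S/(h)$ is
\[
e(\fc;S/(h))=Z(\fc)\cdot H=\sum\rho_qv_q(h)\ge(\fc\cdot\fa).
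\]
If $\ell(S/(g,h))$ is finite, it equals $e(g;S/(h))$, which is at least $e(\fc;S/(h))$.

If $\kappa$ is infinite, we can choose $h$ with $v_q(h)=v_q(\fa)$ for the finitely many $q$ concerned, and then $g$ generating a reduction of $\fc$ modulo $h$. Both inequalities are then equalities.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
If $\fm^b\subset\cJ(\varphi)$, then $\delta(\fc,\varphi)<(b+1)(b+2)/2$ for every $\fm$-primary ideal $\fc$.
\end{prop}

\begin{proof}
Put $s_q=m_q(\fc)$ and let $s\ge1$ be the order of $\fc$. We have
\[
\sum\rho_q\le\sum\rho_qv_q(\fm)=s,\qquad
\sum\rho_q(A(v_q)-1)=-Z(\fc)\cdot K_Y=\sum d_qs_q .
\]
By hypothesis $v_q(\varphi)<b\,v_q(\fm)+A(v_q)$. So \eqref{rees} gives
$(\fc\cdot\varphi)<(b+1)s+\sum d_qs_q$.
Subtracting \eqref{HD}, we find
\[
\delta(\fc,\varphi)<(b+1)s-\sum d_q\frac{s_q(s_q-1)}2\le(b+1)s-\frac{s(s-1)}2 .
\]
Among integers $s$, the last expression is largest at $s=b+1$, where it equals $(b+1)(b+2)/2$.
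\end{proof}

\subsection{The lower bound}

The estimate of this subsection is in the spirit of the local inequalities of Corti and Cheltsov \cite{Che}.

Let $v$ be a prime divisor with centre $\fm$. Let $q_0=S,q_1,\dots,q_n$ be the successive points along $v$, so that $v=v_{q_n}$. Put $\nu_j=v(\fm_{q_j})$ and $m_j=m_{q_j}(\varphi)$, and for $0\le i\le n+1$ put
\[
A_i=1+\sum_{j=i}^n\nu_j,\qquad B_i=\sum_{j=i}^nm_j\nu_j .
\]
Then $\nu_n=1$, $A(v)=A_0$ and $v(\varphi)=B_0$.

For $i<n$, the points of the chain which are proximate to $q_i$ are $q_{i+1},\dots,q_{i+l}$ for some $l=l(i)\ge1$. We have $\nu_i=\nu_{i+1}+\dots+\nu_{i+l}$. With \eqref{prox}, this gives
\begin{equation}\label{chain}
A_{i+1}=\nu_i+A_{i+l+1},\qquad m_i\ge m_{i+1}+\dots+m_{i+l}.
\end{equation}
In particular the $m_j$ are nonincreasing.

A point is proximate to at most two others. For $i<j\le i+l-2$, the point $q_{j+2}$ is proximate to $q_{j+1}$ and to $q_i$, so it is not proximate to $q_j$. Therefore
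\begin{equation}\label{equal}
\nu_j=\nu_{i+1}\quad\text{for } i+1\le j\le i+l-1 .
\end{equation}

\begin{lemma}\label{izumi}
For $i<n$ and $l=l(i)$ we have
\begin{enumerate}
\item[(a)] $A_{i+l+1}\ge\nu_{i+1}$;
\item[(b)] $B_{i+1}\le(m_{i+1}+\dots+m_{i+l-1})\nu_{i+1}+m_{i+l}A_{i+l+1}$.
\end{enumerate}
For $i\le n$ we have
\begin{enumerate}
\item[(c)] $B_i\le m_iA_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use descending induction on $i$. Statement (c), which is a form of Izumi's inequality, is clear for $i=n$. Let $i<n$.

If $l=1$, then (a) reads $A_{i+2}\ge\nu_{i+1}$. This follows from \eqref{chain} if $i+1<n$, and both sides are $1$ if $i+1=n$. If $l\ge2$, put $j=i+l-1$, so that $i<j<n$. By (a) and \eqref{chain} for the index $j$, we have $A_{j+1}\ge\nu_j+\nu_{j+1}$. Thus $A_{j+2}\ge\nu_j=\nu_{i+1}$, which is (a).

Statement (b) follows from \eqref{equal} and from (c) for the index $i+l$. By (a), (b) and \eqref{chain}, we have $B_{i+1}\le m_iA_{i+l+1}$. Adding $m_i\nu_i$ gives (c).
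\end{proof}

\begin{lemma}\label{golden}
If $v(\varphi)\ge A(v)$, then $\sigma:=\sum_{j=0}^n(m_j-1)_+\ge\theta$.
\end{lemma}

\begin{proof}
We assume $\sigma<\theta$ and prove that $A_0>B_0$. If $l(i)=1$ for all $i<n$, then every $\nu_j$ is $1$, and $A_0-B_0\ge1-\sigma>0$.

Otherwise let $i$ be the least index with $l=l(i)\ge2$. Then $\nu_0=\dots=\nu_i$; call this number $\nu$. Put $\nu'=\nu_{i+1}$. By Lemma \ref{izumi}(a) we can write $A_{i+l+1}=\nu'+u$ with $u\ge0$, so that
\[
A_{i+1}=\nu+\nu'+u,\qquad A_{i+2}=\nu+u .
\]
Put
\[
\tau=\sum_{j\le i}(m_j-1)_+,\qquad\eta=(m_{i+1}-1)_+,\qquad X=A_{i+1}-B_{i+1}.
\]
Then $\tau+\eta\le\sigma$ and $A_0-B_0\ge X-\tau\nu$.

Lemma \ref{izumi}(b) and \eqref{chain} give $B_{i+1}\le m_i\nu'+m_{i+l}u$. Since $m_i\le1+\sigma$, we get
\begin{equation}\label{X1}
X\ge\nu-\sigma\nu'+(1-m_{i+l})u .
\end{equation}
Lemma \ref{izumi}(c) gives $B_{i+1}\le(1+\eta)(\nu+u)$, so
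\begin{equation}\label{X2}
X\ge\nu'-\eta(\nu+u).
\end{equation}
Adding $\sigma$ times \eqref{X2} to \eqref{X1} eliminates $\nu'$:
\[
(1+\sigma)X\ge(1-\sigma\eta)\nu+(1-m_{i+l}-\sigma\eta)u .
\]
The coefficient of $u$ is nonnegative. Indeed, if $\eta=0$, then $m_{i+l}\le m_{i+1}\le1$. If $\eta>0$, then $m_{i+l}\le m_i-m_{i+1}\le\tau$, and $\tau+\sigma\eta\le\sigma<1$. Consequently
\[
(1+\sigma)(A_0-B_0)\ge\bigl(1-\sigma\eta-(1+\sigma)\tau\bigr)\nu\ge\bigl(1-\sigma(1+\sigma)\bigr)\nu>0.\qedhere
\]
\end{proof}

\begin{prop}\label{lower}
If $\cJ(\varphi)$ is $\fm$-primary, there is an $\fm$-primary ideal $\fc$ with $\delta(\fc,\varphi)\ge\theta$.
\end{prop}

\begin{proof}
Since $1\notin\cJ(\varphi)$, some prime divisor $v$ satisfies $v(\varphi)\ge A(v)$. It is positive on $\cJ(\varphi)$, so its centre is $\fm$. We keep the notation above.

If $m_0\ge2$, then $\delta(\fm,\varphi)=m_0-1\ge1$. Suppose that $m_0<2$, and let $q_0,\dots,q_{k-1}$ be the points of the chain with $m_j>1$. By Lemma \ref{golden}, $k\ge1$. By \eqref{prox}, these points have residue degree one, and each is proximate only to its immediate predecessor. So the family equal to $1$ at these points and to $0$ elsewhere satisfies the proximity inequalities. The corresponding complete ideal $\fc$ has colength $k$, and
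\[
\delta(\fc,\varphi)=\sum_{j<k}(m_j-1)=\sigma\ge\theta.\qedhere
\]
\end{proof}

\rem The constant cannot be replaced by $1$. For $\varphi=(y^2-x^3)^{5/6}$, the multiplier ideal is $\fm$. The multiplicity of $\varphi$ is $5/3$ at $S$ and at most $5/6$ at all other points. So \eqref{HD} gives $\delta(\fc,\varphi)\le2/3$ for every $\fc$.

\section{Generic sections and comparisons}

Let $(R,\fm)$ be a regular local ring of dimension $d\ge3$, with regular parameters $x_1,\dots,x_d$. Put
\[
R(T)=R[T_1,\dots,T_d]_{\fm R[T]},\qquad t=\sum_jT_jx_j,\qquad R'=R(T)/(t).
\]
We call $R'$ the \emph{generic section} of $R$. It is a regular local ring of dimension $d-1$, and its maximal ideal $\fm'$ is generated by any $d-1$ of the $x_j$. All residue fields of $R(T)$ are infinite.

The element $t$ is prime in the factorial ring $R[T]$, and
\[
(R[T]/(t))[1/x_i]=R[1/x_i][T_j:j\ne i].
\]
So $R\to R'$ is injective, and $\varphi R'$ is defined for every $\varphi$ on $R$.

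\subsection{Comparison of multiplier ideals}

The next two lemmas are standard when resolutions exist.

\begin{lemma}\label{param}
Let $B$ be a regular domain and $0\ne\pi\in B$, with $B/(\pi)$ regular. Then $A_B(w)\ge w(\pi)$ for every prime divisor $w$ of $B$.
\end{lemma}

\begin{proof}
Localize at the centre $\mathfrak n$ of $w$. We may assume that $\pi\in\mathfrak n\setminus\mathfrak n^2$, and we use induction on the length of the quadratic sequence along $w$. If $\dim B=1$, both sides are $1$.

Otherwise let $B_1$ be the first quadratic transform, and write $\mathfrak nB_1=(x)$ and $\pi=x\pi_1$. The element $\pi_1$ is a unit or a regular parameter of $B_1$. By \eqref{tower},
\[
A_B(w)\ge w(x)+A_{B_1}(w)\ge w(x)+w(\pi_1)=w(\pi).\qedhere
\]
\end{proof}

\begin{lemma}\label{poly}
Let $B$ be a regular domain and $C$ a localization of $B[U_1,\dots,U_n]$. Then $\cJ(\varphi)C\subset\cJ(\varphi C)$ for every $\varphi$ on $B$.
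\end{lemma}

\begin{proof}
Let $h\in\cJ(\varphi)$ and let $w$ be a prime divisor of $C$. If $w$ is trivial on $B$, then $w(\varphi)=0<w(h)+A_C(w)$.

Otherwise $w$ restricts to $mv$, where $m\ge1$ and $v$ is a normalized discrete valuation, with centre $\fp$ on $B$. The dimension formula gives
$\trdeg(\kappa(w)/\kappa(\fp))=\hgt\fp+n-1$.
On the other hand,
\[
\trdeg(\kappa(w)/\kappa(v))\le n,\qquad\trdeg(\kappa(v)/\kappa(\fp))\le\hgt\fp-1 .
\]
Both inequalities are therefore equalities, and $v$ is a prime divisor of $B$.

Apply \eqref{tower} to $B[U]\subset B_v[U]$, and Lemma \ref{param} to a uniformizer of $B_v$, viewed in $B_v[U]$. We get
\[
A_C(w)=m(A_B(v)-1)+A_{B_v[U]}(w)\ge mA_B(v).
\]
Hence $w(h)+A_C(w)\ge m(v(h)+A_B(v))>w(\varphi)$.
\end{proof}

\begin{prop}\label{section}
We have $\fm'\cdot\cJ(\varphi)R'\subset\cJ(\varphi R')$.
\end{prop}

\begin{proof}
Let $h\in\cJ(\varphi)$ and let $w$ be a prime divisor of $R'$. Choose $i$ with $w(x_i)=w(\fm')$, and put
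\[
B=R[\fm/x_i],\qquad B'=R'[\fm'/x_i].
\]
Then $w$ is a prime divisor of $B'$. The Jacobian ideals of $B/R$ and $B'/R'$ are $(x_i^{d-1})$ and $(x_i^{d-2})$ respectively. By \eqref{tower}, $x_i^{d-1}h\in\cJ(\varphi B)$.

In $B'$ we have $T_i=-\sum_{j\ne i}T_jx_j/x_i$, so $B'$ is a localization of the polynomial ring $B[T_j:j\ne i]$. Lemma \ref{poly} and \eqref{tower} give
\[
w(\varphi)<w(h)+(d-1)w(x_i)+A_{B'}(w)=w(h)+w(\fm')+A_{R'}(w).\qedhere
\]
\end{proof}

\subsection{Comparison of the invariants $\delta$}

Call a proper ideal $\fq$ of a regular local ring $R$ \emph{admissible} for $\varphi$ if each of its associated primes $P$ has height two and satisfies $\delta(\fq R_P,\varphi R_P)\ge0$. For such an ideal we put
\[
\Delta(\fq,\varphi)=\sum_Pe(R/P)\,\delta(\fq R_P,\varphi R_P).
\]
In dimension two this is $\delta(\fq,\varphi)$.

\begin{prop}\label{semicont}
If $\fq\subset R$ is admissible for $\varphi$, there is an ideal $\fq'\subset R'$, admissible for $\varphi R'$, such that $\Delta(\fq',\varphi R')\ge\Delta(\fq,\varphi)$.
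\end{prop}

\begin{proof}
Put $D=R(T)$. Extend $\fq$, its associated primes $P$, and $\varphi$ to $D$, keeping the same letters. This changes neither the multiplicities nor the numbers $\delta_P=\delta(\fq D_P,\varphi D_P)$. Since $d\ge3$, no $P$ contains all the $x_j$. So no $P$ contains $t$, and $t$ is a nonzerodivisor on $D/\fq$.

Let $Q$ be a minimal prime of $\fq+(t)$. It has height three, and $S_Q=D_Q/(t)$ is a two-dimensional regular local ring with infinite residue field. Put $n_{P,Q}=\ell(D_Q/(P,t))$, which is zero unless $P\subset Q$. The ring $D_Q/\fq D_Q$ is Cohen--Macaulay of dimension one. So the associativity formula for the multiplicity of $t$ gives
\begin{equation}\label{length}
\ell(S_Q/\fq S_Q)=\sum_Pn_{P,Q}\,\ell(D_P/\fq D_P).
\end{equation}

Let $\fa$ be one of the ideals occurring in $\varphi$. We claim that
\begin{equation}\label{inter}
(\fq S_Q\cdot\fa S_Q)\ge\sum_Pn_{P,Q}\,(\fq D_P\cdot\fa D_P).
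\end{equation}
Both sides are zero if $\fa\not\subset Q$. Otherwise Lemma \ref{minimum} provides $g\in\fq D_Q$ and $h\in\fa D_Q$ such that the left side is $\ell(D_Q/(g,h,t))$. Then $g,h,t$ is a regular sequence. The associativity formula for $D_Q/(g,h)$ gives
\[
\ell(D_Q/(g,h,t))\ge\sum_{P\subset Q}n_{P,Q}\,\ell(D_P/(g,h)),
\]
where we have dropped the terms coming from the other minimal primes of $(g,h)$. Lemma \ref{minimum}, applied to each $D_P$, now proves \eqref{inter}.

By \eqref{length} and \eqref{inter},
\[
\delta(\fq S_Q,\varphi S_Q)\ge\sum_Pn_{P,Q}\,\delta_P\ge0 .
\]
Let $\fq'$ be the intersection of the minimal primary components of $\fq R'$. It is admissible, and
\[
\Delta(\fq',\varphi R')\ge\sum_P\delta_P\sum_Qn_{P,Q}\,e(D/Q)=\sum_P\delta_P\,e(D/(P,t)).
\]
Multiplicity does not decrease on dividing by a parameter, so $e(D/(P,t))\ge e(D/P)$. Since $\delta_P\ge0$, the result follows.
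\end{proof}

\section{The case of higher dimension}

\subsection{The multiplicity inequality}

\begin{theo}\label{ineq}
Let $(R,\fm)$ be a regular local ring of dimension $d\ge3$. Suppose that $\cJ(\varphi)$ contains two elements $f,g\in\fm$ of order at most $a$ whose initial forms in $\operatorname{gr}_\fm R$ are coprime. Let $\Sigma$ be the set of height two primes at which $\varphi$ is not klt. Then
\[
\sum_{P\in\Sigma}e(R/P)<\frac{1+\sqrt5}{4}\,(a+d-1)(a+d).
\]
\end{theo}

\begin{proof}
The ideal $(f,g)$ has height two, and $\cJ(\varphi)\subset\cJ(\varphi R_P)$ for every prime $P$. So $\Sigma$ is finite, and $\cJ(\varphi R_P)$ is $PR_P$-primary for $P\in\Sigma$. We may assume that $\Sigma$ is not empty.

For $P\in\Sigma$, let $\fc_P\subset R_P$ be given by Proposition \ref{lower}. The ideal $\fq=\bigcap_P(\fc_P\cap R)$ is admissible, and $\Delta(\fq,\varphi)\ge\theta\sum e(R/P)$.

Let $(S,\fm_S)$ be the two-dimensional ring obtained by taking the generic section $d-2$ times. By Proposition \ref{semicont}, there is an $\fm_S$-primary ideal $\fc$ such that
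\begin{equation}\label{below}
\delta(\fc,\varphi S)\ge\theta\sum_{P\in\Sigma}e(R/P).
\end{equation}
By Proposition \ref{section}, we also have
\begin{equation}\label{contain}
\fm_S^{d-2}(f,g)\subset\cJ(\varphi S).
\end{equation}

The initial forms of $f$ and $g$ remain nonzero and coprime at each step. Indeed, in a polynomial ring in at least three variables, the generic linear form lies in no prime extended from a prime of height two. Hence $(f,g)S$ is $\fm_S$-primary, and the strict transforms of $f$ and $g$ do not meet on the blow-up of $\fm_S$. It follows that
\[
\min(w(f),w(g))\le a\,w(\fm_S)
\]
for every prime divisor $w$ of $S$. With \eqref{contain}, this gives $\fm_S^{a+d-2}\subset\cJ(\varphi S)$. By Proposition \ref{upper},
\[
\delta(\fc,\varphi S)<\frac{(a+d-1)(a+d)}2 .
\]
We conclude by \eqref{below}, since $1/(2\theta)=(1+\sqrt5)/4$.
\end{proof}

\subsection{Localization}\label{locsec}

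The ideal $\cJ(\varphi)$ is defined by infinitely many conditions, so its compatibility with localization is not formal. The following proposition is needed only for the last assertion of Theorem \ref{main}. The coherence of multiplier ideals in characteristic $p$ is studied by Canton \cite{Can}; we give a direct proof of the case we use.

\begin{prop}\label{local}
Let $R$ be a regular local ring which is either excellent of dimension three, or $F$-finite of characteristic $p$. If $\varphi$ is klt at a prime $P$ of height two, then $\cJ(\varphi)\not\subset P$.
\end{prop}

\begin{proof}
In the first case $\varphi$ has a log resolution, by principalization of ideals \cite[Proposition 4.4]{CP} and embedded resolution of surfaces \cite{CJS} in excellent regular threefolds. So $\cJ(\varphi)R_P=\cJ(\varphi R_P)=R_P$.

Suppose that $R$ is $F$-finite. It is then excellent \cite{Kunz}. All differentials below are taken over $\mathbb F_p$. For a regular $F$-finite local ring, $\Omega^1$ is free of finite rank. A basis is given by the differentials of regular parameters and of lifts of a $p$-basis of the residue field. Let $n$ be the rank of $\Omega^1_R$, and let $\omega$ generate $\Omega^n_R$.

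Point blow-ups give a log resolution of $\varphi R_P$. Extend it to a blow-up $Y\to\Spec R$. By excellence and properness, there is an $s\notin P$ such that $Y$ is a log resolution over $R[1/s]$. We can also arrange that, over $R[1/s]$, every component of the divisors defined by the $\fa_i$ and by the Jacobian ideal meets the preimage of $\Spec R_P$.

Cover $Y$ by finitely many affine open sets $\Spec B$. Cover each $\Spec B[1/s]$ by finitely many open sets $\Spec C$, where $C=B[1/sb]$ with $b\in B$, having the following property. There are $u_1,\dots,u_n\in C$ whose differentials form a basis of $\Omega^1_C$, such that
\[
\fa_iC=\Bigl(\prod_ju_j^{a_{ij}}\Bigr),\qquad
\omega=\varepsilon\prod_ju_j^{k_j}\,du_1\wedge\dots\wedge du_n,\qquad\varepsilon\in C^\times .
\]
Here $a_{ij}=k_j=0$ unless $u_j$ defines one of the components above. Since $\varphi$ is klt at $P$, all the numbers $\lambda_j=k_j+1-\sum_ic_ia_{ij}$ are positive.

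Let $v$ be a prime divisor of $R$. Its valuation ring contains one of the rings $B$. A power of $s$ lies in the ideal of $B$ generated by the corresponding elements $b$. So one of them satisfies $v(b)\le N_0v(s)$, with $N_0$ independent of $v$. Let $C=B[1/sb]$ for this $b$. Every $h\in C$ then satisfies
\begin{equation}\label{poles}
v(h)\ge-N_hv(s),
\end{equation}
where $N_h$ depends only on $h$ and on the chart.

In $\Omega^n_{R_v}$ the form $\omega$ has order $A(v)-1$. The form $\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}$ has at most a simple pole, as one sees by writing each $u_j$ as a unit times a power of a uniformizer. Hence
\[
A(v)\ge v(\varepsilon)+\sum_j(k_j+1)v(u_j).
\]
Express each $\prod_ju_j^{a_{ij}}$ as a $C$-linear combination of generators of $\fa_i$. Applying \eqref{poles} to the coefficients, to $\varepsilon$ and to the $u_j$, we obtain integers $N_1,N_2\ge0$, independent of $v$, such that
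\[
A(v)-v(\varphi)\ge\sum_j\lambda_jv(u_j)-N_1v(s)\ge-N_2v(s).
\]

If $v(s)>0$, it follows that $v(s^{N_2+1})+A(v)>v(\varphi)$. If $v(s)=0$, then $C\subset R_v$. In that case either some $v(u_j)$ is positive or $v(\varphi)=0$, and either way $A(v)>v(\varphi)$. Thus $s^{N_2+1}\in\cJ(\varphi)$.
\end{proof}

\subsection{Construction of the ideals}

Let $(R,\fm,\kappa)$ be a regular local ring of dimension at least three, and let $x,y,z$ be part of a regular system of parameters. Over any field there are monic separable polynomials of every degree. Choose a monic polynomial $\Phi\in R[U]$ of degree $a\ge1$ whose reduction modulo $\fm$ is separable, and put
\[
f=z^a\Phi(x/z),\qquad g=z^a\Phi(y/z),\qquad I=(f,g).
\]

\begin{lemma}\label{reduced}
The elements $f$ and $g$ have order $a$ and coprime initial forms. The ring $R/I$ is reduced, of multiplicity $a^2$.
\end{lemma}

\begin{proof}
Let $F,G,X,Y,Z$ be the initial forms of $f,g,x,y,z$. Modulo $Z$ we have $F\equiv X^a$ and $G\equiv Y^a$. So $F,G,Z$ is a regular sequence, and
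\[
\operatorname{gr}_\fm(R/I)=(\operatorname{gr}_\fm R)/(F,G).
\]
This ring has multiplicity $a^2$, and it embeds in its localization at $Z$. That localization is a localized polynomial ring over the \'etale $\kappa$-algebra $\kappa[U,V]/(\overline\Phi(U),\overline\Phi(V))$. Hence the graded ring is reduced, and so is $R/I$.
\end{proof}

\begin{theo}\label{main}
Let $R$ be any regular local ring of dimension at least three, and let $a\ge23$. The ideal $I$ is radical, hence complete, and it is not a multiplier ideal.

If $R$ is $F$-finite of characteristic $p$, or excellent of dimension three, there is not even a $\varphi$ with $\cJ(\varphi)=I$.
\end{theo}

\begin{proof}
The ideal $I$ is radical by Lemma \ref{reduced}. Suppose that $I$ is the multiplier ideal of some $\varphi$. Then $f,g\in\cJ(\varphi)$, and $\varphi$ is not klt at any minimal prime of $I$. Under the hypotheses of the last assertion, Proposition \ref{local} shows that these two properties already follow from $\cJ(\varphi)=I$. It is therefore enough to prove that they are incompatible.

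Both properties are inherited by the localization at the prime $(x,y,z)$, and the discriminant of $\Phi$ remains a unit there. So we may assume that $\dim R=3$. Since $R/I$ is reduced and equidimensional, Lemma \ref{reduced} and Theorem \ref{ineq} give
\[
a^2=\sum_{P\text{ minimal over }I}e(R/P)<\frac{1+\sqrt5}4(a+2)(a+3)<\frac{81}{100}(a+2)(a+3).
\]
But $a^2/((a+2)(a+3))$ increases with $a$, and for $a=23$ it equals $529/650>81/100$. This is a contradiction.
\end{proof}

\subsection{An example in characteristic two}

For smooth complex varieties, the restriction theorem gives $\cJ(\varphi R')\subset\cJ(\varphi)R'$. Combined with Proposition \ref{section}, this inclusion would give a much shorter proof of Theorem \ref{main}. It is false in characteristic two. The following example is a local version of the configuration used by Cascini and Tanaka \cite{CT}.

Let $k$ be a field of characteristic two and $R=k[x,y,z]_{(x,y,z)}$. Let $h$ be the product of the seven nonzero linear forms with coefficients in $\mathbb F_2$, and let $\varphi=(h)^{2/3}$.

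\begin{prop}
We have $\cJ(\varphi R')\not\subset\cJ(\varphi)R'$.
\end{prop}

\begin{proof}
Let $P_1,\dots,P_7$ be the ideals of the lines through the origin which are defined over $\mathbb F_2$. Each of these lines lies on three of the seven planes. So $\varphi$ has order $2$ along it, and $\cJ(\varphi)\subset\bigcap P_i$. Since $R/\bigcap P_i$ has multiplicity $7$, the ideal $\cJ(\varphi)R'$ has colength at least $7$.

In $R'$, the element $h$ defines seven regular branches with distinct tangents. A single blow-up is a log resolution, and it gives
\[
\cJ(\varphi R')=\fm'^{\,\lfloor14/3\rfloor-1}=\fm'^{\,3}.
\]
This ideal has colength $6$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abh} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem{Can} E.~Canton, \emph{Berkovich log discrepancies in positive characteristic}, Pure Appl. Math. Q. \textbf{16} (2020).

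\bibitem{CT} P.~Cascini and H.~Tanaka, \emph{Smooth rational surfaces violating Kawamata--Viehweg vanishing}, Eur. J. Math. \textbf{4} (2018), 162--176.

\bibitem{Che} I.~Cheltsov, \emph{Del Pezzo surfaces and local inequalities}, in Automorphisms in birational and affine geometry, Springer Proc. Math. Stat. \textbf{79} (2014), 83--101.

\bibitem{CJS} V.~Cossart, U.~Jannsen and S.~Saito, \emph{Desingularization: invariants and strategy. Application to dimension 2}, Lecture Notes in Math. \textbf{2270}, Springer, 2020.

\bibitem{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I}, J. Algebra \textbf{320} (2008), 1051--1082.

\bibitem{FJ} C.~Favre and M.~Jonsson, \emph{Valuations and multiplier ideals}, J. Amer. Math. Soc. \textbf{18} (2005), 655--684.

\bibitem{Kunz} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

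\bibitem{LL} R.~Lazarsfeld and K.~Lee, \emph{Local syzygies of multiplier ideals}, Invent. Math. \textbf{167} (2007), 409--418.

\bibitem{Lip} J.~Lipman, \emph{Adjoints of ideals in regular local rings}, Math. Res. Lett. \textbf{1} (1994), 739--755.

\bibitem{Prox} J.~Lipman, \emph{Proximity inequalities for complete ideals in two-dimensional regular local rings}, Contemp. Math. \textbf{159} (1994), 293--306.

\bibitem{LS} J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem{LW} J.~Lipman and K.-i.~Watanabe, \emph{Integrally closed ideals in two-dimensional regular local rings are multiplier ideals}, Math. Res. Lett. \textbf{10} (2003), 423--434.

\bibitem{MY} M.~Musta\c{t}\u{a} and K.-i.~Yoshida, \emph{Test ideals vs.\ multiplier ideals}, Nagoya Math. J. \textbf{193} (2009), 111--128.

\bibitem{Rees} D.~Rees, \emph{Degree functions in local rings}, Proc. Cambridge Philos. Soc. \textbf{57} (1961), 1--7.

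\bibitem{Tei} B.~Teissier, \emph{R\'esolution simultan\'ee I}, in S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\end{thebibliography}

\end{document}
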